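\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{N-1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Classification without symmetry of the self-similar blow-up profiles for a reaction-diffusion equation with critically strong weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all the non-negative, locally bounded backward self-similar solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad x\in\real^N,
$$
where $N\geq1$, $1<m<2$, $m+p=2$ and $\sigma>2$. No symmetry and no condition at infinity are assumed. Every profile is compactly supported and is \emph{uniquely determined by its support}. Up to dilations, the supports are exactly the star-shaped sets whose radial function $R$ is such that $R^{(\sigma-2)/2}$ is Lipschitz, and each of these shapes occurs in all sizes up to a maximal one. In particular, the known radial profiles are unique for each interface point, and for $N\geq2$ they belong to an infinite-dimensional family. We also show that a \emph{single critical exponent} $\sigma_*\in(3,2+\sqrt{2(mN-N+2)}\,]$ decides which behaviors occur at the origin. Finally, the minimal speed condition on the interface, which is always necessary, is sufficient for existence if and only if $N=1$ and $\sigma\geq\sigma_*$.
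\end{abstract}

\section{Introduction}

The subject of this paper is the set of all self-similar blow-up solutions to the equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,T),
\end{equation}
in the critical range
\begin{equation}\label{range}
N\geq1, \qquad 1<m<2, \qquad m+p=2, \qquad \sigma>2,
\end{equation}
which is assumed throughout.

For $\sigma=0$ and $0<p<1$, Eq. \eqref{eq1} was studied by de Pablo and V\'azquez \cite{dPV90,dPV91,dPV92}. They showed that finite propagation is possible exactly when $m+p\geq2$, and that a compactly supported datum then generates many solutions, which can be obtained by prescribing the interface. This construction was adapted to the weight $(1+|x|)^{\sigma}$ in \cite{IMS23}. Iagar and S\'anchez found that the weight $|x|^\sigma$ produces self-similar blow-up when $\sigma>2(1-p)/(m-1)$. In dimension one they treated $m+p>2$ in \cite{IS20} and $m+p=2$ in \cite{IS22}. Both papers were extended to radial solutions in $\real^N$ by Iagar, Mu\~noz and S\'anchez \cite{IMS22}. To describe what these works give in the range \eqref{range}, we write
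\begin{equation}\label{SSform}
u(x,t)=(T-t)^{-\alpha}f(\xi), \quad \xi=(T-t)^{\beta}x, \quad \alpha=\frac{\sigma+2}{(\sigma-2)(m-1)}, \quad \beta=\frac{2}{\sigma-2},
\end{equation}
so that $f$ solves
\begin{equation}\label{SSeq}
{\rm div}\,(\nabla f^m+\beta\xi f)-(\alpha+N\beta)f+|\xi|^{\sigma}f^p=0 \qquad {\rm in} \ \real^N,
\end{equation}
and we set
$$
\xi_{max}:=\left(\frac{\beta^2}{4m}\right)^{1/(\sigma-2)}.
$$

$\bullet$ There is at least one radial profile with interface at $|\xi|=\xi_0$ if $0<\xi_0\leq\xi_{max}$, and there is none if $\xi_0>\xi_{max}$ \cite[Theorem 1.2]{IS22}, \cite[Theorem 1.2]{IMS22}.

$\bullet$ Radial profiles have three possible behaviors at the origin. All three occur for $\sigma$ close to 2, and only one occurs for $\sigma$ large \cite[Theorem 1.3]{IS22}, \cite[Theorems 1.3 and 1.4]{IMS22}.

These results do not address uniqueness, the intermediate values of $\sigma$, or solutions which are not radial. We deal here with all three questions.

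\bigskip

\noindent\textbf{Main results}. We work with the following notions.

\begin{definition}\label{def1}
A \textbf{profile} is a non-negative, non-trivial function $f\in L^{\infty}_{\rm loc}(\real^N)$ solving \eqref{SSeq} in the sense of distributions. A \textbf{shape} is a Lipschitz function $\varphi:\sph\to[0,\infty)$, $\varphi\not\equiv0$. For a shape $\varphi$ we set
$$
\Omega_{\varphi}=\{r\theta:\theta\in\sph,\ 0<r<\xi_{max}\varphi(\theta)^{\beta}\}, \qquad \|\varphi\|=\operatorname*{ess\,sup}_{\sph}\sqrt{\varphi^2+\beta^2|\nabla\varphi|^2}.
$$
If $N=1$, the sphere is $\{-1,1\}$ and $\|\varphi\|=\max\varphi$.
\end{definition}

Profiles satisfy $f^m\in C^1(\real^N)$, see Lemma \ref{lem.reg}. The good profiles with interface of \cite{IS22,IMS22}, extended by zero, are radial profiles in the above sense. Our main result is the following.

\begin{theorem}\label{th.main}
(a) For every profile $f$ there is a unique shape $\varphi$, called the shape of $f$, such that $\{f>0\}\setminus\{0\}=\Omega_{\varphi}$. It satisfies $\|\varphi\|\leq1$.

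(b) If $f$, $\widetilde f$ are profiles with shapes $\varphi$, $\widetilde\varphi$, then $f\leq\widetilde f$ if and only if $\varphi\leq\widetilde\varphi$. In particular, there is at most one profile $f_{\varphi}$ with a given shape $\varphi$.

(c) There exists $\Lambda_0=\Lambda_0(m,N,\sigma)>0$ with the following property. For every shape $\varphi$ with $\|\varphi\|=1$ there is $\Lambda(\varphi)\in[\Lambda_0,1]$ such that the profile $f_{\lambda\varphi}$ exists if and only if $0<\lambda\leq\Lambda(\varphi)$.

(d) For the constant shape, $\Lambda(1)=1$. Thus, for each $\xi_0\in(0,\xi_{max}]$ there is exactly one profile with support $\{|\xi|\leq\xi_0\}$, and it is radial. Every profile satisfies
\begin{equation}\label{bound}
f(\xi)\leq f_1(\xi)\leq\left[\frac{\beta(m-1)}{4m}\left(\xi_{max}^2-|\xi|^2\right)\right]_+^{1/(m-1)}.
\end{equation}
\end{theorem}

The profiles are therefore in bijection with the pairs $(\varphi,\lambda)$ such that $\|\varphi\|=1$ and $0<\lambda\leq\Lambda(\varphi)$. They form a two-parameter family if $N=1$ and an infinite-dimensional family if $N\geq2$. Since shapes may vanish, there are profiles supported in any given open cone together with its vertex at the origin.

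\medskip

\noindent\textbf{Classification of the radial profiles}. The radial profiles are the functions $f_{\lambda}$ with constant shape $\lambda\in(0,1]$, whose interface lies at $\xi_0=\lambda^{\beta}\xi_{max}$. The three behaviors as $\xi\to0$ found in \cite{IS22,IMS22} are
\begin{align}
f(\xi)&\to f(0)>0,\label{beh.Q1}\\
f(\xi)&\sim\left[\frac{m-1}{2m(mN-N+2)}\right]^{1/(m-1)}|\xi|^{2/(m-1)},\label{beh.P2}\\
f(\xi)&\sim K|\xi|^{(\sigma+2)/(m-p)}, \qquad K>0.\label{beh.P0}
\end{align}
In the first two cases the solution \eqref{SSform} blows up at every $x\neq0$. In the third case it blows up only at space infinity. The next theorem decides between them for all $\sigma$ and $\lambda$.

\begin{theorem}\label{th.class}
There exist an exponent $\sigma_*=\sigma_*(m,N)$ with
$$
3<\sigma_*\leq2+\sqrt{2(mN-N+2)}
$$
and an increasing homeomorphism $\lambda_*:(2,\sigma_*]\to(0,1]$ such that:

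(a) If $2<\sigma\leq\sigma_*$, then $f_{\lambda}$ satisfies \eqref{beh.P0} for $\lambda<\lambda_*(\sigma)$, \eqref{beh.P2} for $\lambda=\lambda_*(\sigma)$ and \eqref{beh.Q1} for $\lambda_*(\sigma)<\lambda\leq1$.

(b) If $\sigma>\sigma_*$, then all the $f_{\lambda}$ satisfy \eqref{beh.P0}. Moreover, every solution \eqref{SSform}, radial or not, satisfies $u(x,t)\leq C(m,N,\sigma)|x|^{(\sigma+2)/(m-p)}$ and thus blows up only at space infinity.
\end{theorem}

Hence the two unspecified exponents $\sigma_0$ and $\sigma_1$ of \cite[Theorem 1.3]{IS22} can both be taken equal to $\sigma_*$. For $N=1$ and $m=3/2$ we obtain $3<\sigma_*<4.24$, in agreement with the numerical value $3.285$ in \cite[Figure 3]{IS22}.

\medskip

\noindent\textbf{A formal calculation behind the condition $\|\varphi\|\leq1$}. Where it is positive, the pressure $v=mu^{m-1}/(m-1)$ solves
\begin{equation}\label{pressure}
v_t=(m-1)v\Delta v+|\nabla v|^2+k(x), \qquad k(x):=m|x|^{\sigma}.
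\end{equation}
If $k$ is frozen, a planar front of slope $a$ travels with speed $a+k/a\geq2\sqrt{k}$. On the other hand, the support of a solution with shape $\varphi$ reaches the point $x$ at time $T-\tau(x)$, where
\begin{equation}\label{tau}
\tau(x)=\left(\frac{\xi_{max}}{|x|}\right)^{1/\beta}\varphi\left(\frac{x}{|x|}\right), \qquad |\nabla\tau|=\frac{\sqrt{\varphi^2+\beta^2|\nabla\varphi|^2}}{2\sqrt{k}}.
\end{equation}
So $\|\varphi\|\leq1$ says that the normal speed $1/|\nabla\tau|$ of the interface is nowhere below the minimal speed $2\sqrt k$. For balls this is the only obstruction to existence, and one might expect the same for all shapes. We determine exactly when this is true.

\begin{theorem}\label{th.speed}
Every shape with $\|\varphi\|\leq1$ is the shape of a profile if and only if $N=1$ and $\sigma\geq\sigma_*$.
\end{theorem}

Thus $\Lambda(\varphi)$ cannot in general be replaced by 1 in Theorem \ref{th.main}. We do not obtain a closed formula for $\Lambda(\varphi)$ for a general shape, nor for $\sigma_*$.

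\medskip

\noindent\textbf{A comment on the techniques}. The phase space of \cite{IS22,IMS22} only contains radial solutions, so we work directly with the elliptic equation for the pressure. Chmaycem, Jazar and Monneau \cite{CJM16} (see also \cite{Mo15}) discovered that, for $m<2$, the porous medium equation contracts certain $L^q$ distances between powers of solutions. We use an estimate of their type for the pressure, with $q=(3-m)/(m-1)$. It is effective here because, when $m+p=2$, the source in \eqref{pressure} depends on the solution only through its positivity set. The result is a comparison principle in arbitrary bounded open sets (Section \ref{sec.comp}). The supports are identified in Section \ref{sec.supp} with moving subsolutions. Existence is proved in Section \ref{sec.exist} with barriers built on a regularized distance in the manner of Lieberman \cite{Li85}. In Section \ref{sec.class} we return to the variables of \cite{IS22} and observe that the system is cooperative outside the parabolic cylinder used there as a barrier. Theorem \ref{th.speed} is proved in Section \ref{sec.speed} by rescaling around a corner of the support.

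\section{The pressure equation and a comparison principle}\label{sec.comp}

We set $\mu=m-1$ and $\gamma=(\sigma+2)/2$, so that $\mu+p=1$ and $\alpha\mu=\beta\gamma$. To a profile $f$ we associate $U=f^m$ and its \emph{pressure} $g=mf^{\mu}/\mu$. Where $f>0$, Eq. \eqref{SSeq} is equivalent to $Qg+k=0$, with
\begin{equation}\label{Q}
\begin{split}
Qg&:=\mu g\Delta g+|\nabla g|^2+\beta\xi\cdot\nabla g-\beta\gamma g\\
&\phantom{:}=\frac{\mu}{2}\Delta(g^2)+p|\nabla g|^2+\beta\xi\cdot\nabla g-\beta\gamma g.
\end{split}
\end{equation}
The second expression defines $Qg$ as a distribution for any continuous $g\in H^1_{\rm loc}$.

We shall use the following consequence of linear elliptic theory \cite[Chapters 4 and 8]{GT}. Let $U\geq0$ be a bounded distributional solution of
\begin{equation}\label{general}
\Delta U=-{\rm div}\,(U^{1/m}\mathbf{B})+h
\end{equation}
in a ball, with $\mathbf B\in C^1$ and $h\in L^\infty$. Then $U$ is locally H\"older continuous. Hence so is $U^{1/m}\mathbf B$, and therefore so is $\nabla U$. These interior estimates depend only on the ball and on bounds for $U$, $\|\mathbf B\|_{C^1}$ and $h$. Families of solutions obeying uniform bounds of this kind are thus relatively compact in $C^1_{\rm loc}$.

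\begin{lemma}\label{lem.reg}
Let $f$ be a profile.

(a) $U\in C^1(\real^N)$, $\nabla U=0$ on $\{f=0\}$, and $f$ is of class $C^2$ in $\{f>0\}$.

(b) $g\in H^1_{\rm loc}(\real^N)$ and $Qg+k\chi_{\{g>0\}}\leq0$ in $\real^N$.

(c) Let $M(r)$ be the maximum of the means of $U$ over the spheres $\{|\xi|=s\}$, $0\leq s\leq r$. Then $M(r)=O(r^{2m/\mu})$ as $r\to\infty$. If $f(0)=0$, this also holds as $r\to0$.
\end{lemma}

\begin{proof}
(a) Eq. \eqref{SSeq} has the form \eqref{general}, and the zeros of $U$ are minimum points. The last assertion follows from the Schauder estimates.

(b) For $\delta>0$ let $g_{\delta}=(m/\mu)(U+\delta)^{\mu/m}$ and $\chi_{\delta}=f(U+\delta)^{-1/m}\in[0,1]$. We test \eqref{SSeq} with $m(U+\delta)^{-p/m}\psi$, where $0\leq\psi\in C_c^{\infty}(\real^N)$. Since $m+p=2$, we get
\begin{multline*}
\int\Big[p|\nabla g_{\delta}|^2+\beta p\chi_{\delta}\,\xi\cdot\nabla g_{\delta}-\mu(\alpha+N\beta)\chi_{\delta}g_{\delta}+k\chi_{\delta}^p\Big]\psi\\
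+\int\Big[\frac{\mu}{2}g_{\delta}^2\Delta\psi-\beta\mu\chi_{\delta}g_{\delta}\,\xi\cdot\nabla\psi\Big]=0.
\end{multline*}
As $p>0$, Young's inequality shows that $\int|\nabla g_{\delta}|^2\psi$ stays bounded as $\delta\to0$. Thus $g_{\delta}\to g$ locally uniformly and weakly in $H^1_{\rm loc}$, while $\chi_{\delta}\to\chi_{\{g>0\}}$ pointwise. We pass to the limit, using lower semicontinuity in the first term and the fact that $\nabla g=0$ a.e. on $\{g=0\}$. An integration by parts in the last term then gives the claim.

(c) Let $\overline U(r)$ be the mean of $U$ over $\partial B_r$. The divergence theorem applied to \eqref{SSeq} and Jensen's inequality give
$$
|\partial B_r|\,\overline U'(r)\leq(\alpha+N\beta)\int_{B_r}f\leq Cr^NM(r)^{1/m}.
$$
Hence $M(r)\leq U(0)+Cr^2M(r)^{1/m}$, and both assertions follow.
\end{proof}

The next result is the main tool of the paper. It requires no regularity of the boundary.

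\begin{proposition}\label{prop.comp}
Let $O\subset\real^N$ be open and bounded, let $g_1,g_2\in C(\overline O)\cap H^1_{\rm loc}(O)$ be non-negative and let $k_1,k_2\in L^{\infty}(O)$. Assume that
$$
Qg_1+k_1\geq0\geq Qg_2+k_2 \quad {\rm in} \ O, \qquad g_1\leq g_2 \quad {\rm on} \ \partial O.
$$
Then, with $q=(3-m)/(m-1)>1$,
$$
\beta\left(\gamma+\frac Nq\right)\|(g_1-g_2)_+\|_{L^q(O)}\leq\|(k_1-k_2)_+\|_{L^q(O)}.
$$
\end{proposition}

\begin{proof}
Let $w=g_1-g_2$, $S=g_1+g_2$ and $W=Sw=g_1^2-g_2^2$. By \eqref{Q},
\begin{equation}\label{diff}
\frac{\mu}{2}\Delta W+p\nabla S\cdot\nabla w+\beta\xi\cdot\nabla w-\beta\gamma w+(k_1-k_2)_+\geq0.
\end{equation}
Let $h(s)=\min\{1,(s-\delta)_+/\delta\}$ with $\delta>0$. The set $\{W\geq\delta\}$ is compact in $O$, and on it $w$ is bounded below by a positive constant. So $w_+^{q-1}h(W)$ is a bounded, non-negative $H^1$ function with compact support in $O$, and by mollification it is an admissible test function in \eqref{diff}. Below, the integrals are taken over $\{W\geq\delta\}$, and $h$, $h'$ are evaluated at $W$.

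We have $\nabla W=S\nabla w+w\nabla S$, and $q$ has been chosen so that $\mu(q-1)/2=p$. The terms in $\nabla S\cdot\nabla w$ therefore cancel, and the first two terms of \eqref{diff} contribute
$$
-\frac{\mu}{2}\int h'w^{q-1}|\nabla W|^2-p\int hSw^{q-2}|\nabla w|^2.
$$
The third term contributes
$$
\frac{\beta}{q}\int h\,\xi\cdot\nabla(w^q)=-\frac{N\beta}{q}\int hw^q-\frac{\beta}{q}\int h'w^q\,\xi\cdot\nabla W.
$$
By Young's inequality,
$$
\frac{\beta}{q}w^q|\xi||\nabla W|\leq\frac{\mu}{2}w^{q-1}|\nabla W|^2+Cw^{q+1},
$$
with $C$ independent of $\delta$. Adding up, we find
$$
\beta\left(\gamma+\frac Nq\right)\int hw^q\leq\int(k_1-k_2)_+w^{q-1}+C\int h'w^{q+1}.
$$
Where $h'\neq0$ we have $h'=1/\delta$ and $w^2\leq W\leq2\delta$, so the last integral is $O(\delta^{(q-1)/2})$. We let $\delta\to0$ and apply H\"older's inequality.
\end{proof}

A first application is the following lower bound.

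\begin{lemma}\label{lem.lower}
Let $0<\rho\leq|\zeta|/2$ and let $g\geq0$ be continuous in $\overline{B_{\rho}(\zeta)}$, with $g\in H^1_{\rm loc}$ and $Qg+k\leq0$ in $B_{\rho}(\zeta)$. Then $g(\zeta)\geq a\rho$ for every $a>0$ such that
$$
2\mu Na^2+\beta(3+\gamma)a|\zeta|\leq m(|\zeta|/2)^{\sigma}.
$$
\end{lemma}

\begin{proof}
In this ball, the function $\underline g=a(\rho^2-|\xi-\zeta|^2)/\rho$ satisfies
$$
Q\underline g\geq-2\mu Na^2-3\beta a|\zeta|-\beta\gamma a\rho\geq-k.
$$
It vanishes on the boundary, so Proposition \ref{prop.comp} gives $\underline g\leq g$.
\end{proof}

\section{Localization of the supports and uniqueness}\label{sec.supp}

In this section we prove parts (a) and (b) of Theorem \ref{th.main}. Given a profile $f$, the function $v(x,t)=(T-t)^{-\beta\gamma}g((T-t)^{\beta}x)$ is defined for all $t<T$ and solves \eqref{pressure} classically where it is positive. We first show that its positivity set spreads at least with the minimal speed.

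\begin{lemma}\label{lem.speed}
Assume that $k>\kappa>0$ on the segment $[x_0,x_1]$, that $t_0<t_1<T$ and that $|x_1-x_0|<2\sqrt{\kappa}\,(t_1-t_0)$. If $v(x_0,t_0)>0$, then $v(x_1,t_1)>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A subsolution with non-zero flux.} Let $c=|x_1-x_0|/(t_1-t_0)$ and fix $c'\in(c,2\sqrt{\kappa})$. The polynomial $P(a)=a^2-c'a+\kappa$ is positive. Put $\rho=\mu N/(c'-c)$ and, for $a\geq0$,
$$
\Gamma(a)=\exp\left(-\mu\int_0^a\frac{s\,ds}{P(s)}\right), \qquad r(a)=\rho+\mu\int_0^a\frac{\Gamma(s)}{P(s)}\,ds, \qquad R=r(\infty)<\infty.
$$
Define $G(y)=1$ for $|y|\leq\rho$, $G(y)=\Gamma(a)$ for $|y|=r(a)$, and $G(y)=0$ for $|y|=R$. In the annulus $\rho<|y|<R$ the radial derivatives satisfy $G'=-a$ and $\mu GG''=-P(a)$. Thus $G\in C^1(B_R)\cap C(\overline{B_R})$, and in the annulus
\begin{equation}\label{bump}
\mu G\Delta G+|\nabla G|^2-c|\nabla G|+\kappa=a\left(c'-c-\frac{\mu(N-1)G}{|y|}\right)\geq0.
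\end{equation}
Since $s/P(s)=1/s+O(s^{-2})$, the product $a\Gamma(a)^{1/\mu}$ has a finite positive limit as $a\to\infty$. Hence the radial derivative of $G^{m/\mu}$ has a negative limit as $|y|\to R$.

\step{Step 2. Comparison.} Let $x(t)$ move with constant velocity from $x(t_0)=x_0$ to $x(t_1)=x_1$, and set
$$
\underline v(x,t)=\eta G(y), \qquad y=\frac{x-x(t)}{\eta}, \qquad |y|\leq R, \quad t_0\leq t\leq t_1.
$$
For small $\eta>0$ we have $k>\kappa$ in this tube, and $v>\underline v$ at $t=t_0$. Suppose that $v=\underline v$ somewhere in the tube, and consider such a point at the first time when this happens.

We cannot have $|y|=R$ there, since $\nabla v^{m/\mu}$ vanishes at the zeros of $v$ by Lemma \ref{lem.reg}(a), whereas $\underline v^{m/\mu}$ has non-zero slope. So $|y|<R$, and at this point $v>0$, $\nabla v=\nabla\underline v$ and $v_t\leq\underline v_t\leq c|\nabla\underline v|$. If $|y|>\rho$, we also have $\Delta v\geq\Delta\underline v$ and we can use \eqref{bump}. If $|y|\leq\rho$, then $v=\eta$ and $\nabla v=0$ at the point, and $v\geq\eta$ on a closed ball containing it, so that $\Delta v\geq0$. In both cases
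$$
0=\mu v\Delta v+|\nabla v|^2+k-v_t\geq k-\kappa>0,
$$
a contradiction. Therefore $v(x_1,t_1)>\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}, parts (a) and (b)]
For $x\neq0$ let
$$
\tau(x)=\sup\{s>0:f(s^{\beta}x)>0\}\in[0,\infty], \qquad \sup\emptyset:=0.
$$
By continuity of $f$ and Lemma \ref{lem.speed} with $x_0=x_1$, we have $f(s^{\beta}x)>0$ if and only if $s<\tau(x)$. For any segment avoiding the origin, the same lemma gives
\begin{equation}\label{lip}
\tau(x_1)\geq\tau(x_0)-\frac{|x_1-x_0|}{2\min_{[x_0,x_1]}\sqrt{k}}.
\end{equation}
Hence $\{\tau=\infty\}$ is open and closed in $\real^N\setminus\{0\}$. If it is not empty, then $f>0$ on a whole component of $\real^N\setminus\{0\}$. In this component we apply Lemma \ref{lem.lower} with $\rho=|\zeta|/2$ and $a=A|\zeta|$. As $\sigma>2$, this is allowed for any $A>0$ once $|\zeta|$ is large. Thus $g(\zeta)/|\zeta|^2\to\infty$ uniformly as $|\zeta|\to\infty$ in the component, which contradicts Lemma \ref{lem.reg}(c).

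So $\tau$ is finite. By \eqref{lip} it is locally Lipschitz, with $|\nabla\tau|\leq1/(2\sqrt k)$ a.e. It is homogeneous of degree $-1/\beta$, hence of the form \eqref{tau} with $\varphi(\theta)=\tau(\xi_{max}\theta)$. This gives $\|\varphi\|\leq1$ and $\{f>0\}\setminus\{0\}=\{\tau>1\}=\Omega_{\varphi}$. Since $\Omega_\varphi$ determines $\varphi$, part (a) is proved.

For (b), assume that $\varphi\leq\widetilde\varphi$ and let $g$, $\widetilde g$ be the two pressures. The set $O=\{f>0\}$ is bounded, and $\widetilde g>0$ a.e. in $O$. By Lemma \ref{lem.reg}, $Qg+k=0\geq Q\widetilde g+k$ in $O$, while $g=0$ on $\partial O$. Proposition \ref{prop.comp} gives $g\leq\widetilde g$. The converse implication is obvious.
\end{proof}

\section{Existence of profiles with prescribed support}\label{sec.exist}

We begin by reducing existence to the construction of a barrier.

\begin{proposition}\label{prop.barrier}
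Let $\varphi$ be a shape, let $O$ be an open set with $O\setminus\{0\}=\Omega_{\varphi}$, and let $d(\xi)={\rm dist}(\xi,\real^N\setminus O)$. Assume that $\overline g\in C^2(O)\cap C(\overline O)$ satisfies
$$
\overline g>0 \ \ {\rm and} \ \ Q\overline g+k\leq0 \ \ {\rm in} \ O, \qquad \overline g^{\,m/\mu}=o(d) \ \ {\rm uniformly\ as} \ d\to0.
$$
Then there is a profile with shape $\varphi$, and its pressure satisfies $g\leq\overline g$ in $O$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A solution in $O$.} Take smooth open sets $O_j\Subset O$ increasing to $O$, and numbers $\delta_j\to0$ with $0<\delta_j\leq\min\{1,\min_{\overline{O_j}}\overline g\}$. Consider the problem
$$
Qg_j+k+\beta\gamma\delta_j=0 \quad {\rm in} \ O_j, \qquad g_j=\delta_j \quad {\rm on} \ \partial O_j.
$$
The constant $\delta_j$ is a subsolution and the constant $1+\max_{\overline O}k/(\beta\gamma)$ is a supersolution. Between these values the equation has the form $-\Delta g=F(\xi,g,\nabla g)$, with $F$ of class $C^1$ and of at most quadratic growth in $\nabla g$. For such equations there is a classical solution between any ordered sub- and supersolution \cite{AC78}, and we call it $g_j$. Proposition \ref{prop.comp} gives $\|(g_j-\overline g)_+\|_{L^q(O_j)}\leq C\delta_j$.

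The functions $f_j=(\mu g_j/m)^{1/\mu}$ are uniformly bounded and solve \eqref{SSeq} in $O_j$, with $|\xi|^{\sigma}+\beta\gamma\delta_j/m$ in place of $|\xi|^{\sigma}$. By the compactness property of \eqref{general}, a subsequence converges locally uniformly to a solution $f$ of \eqref{SSeq} in $O$, whose pressure satisfies $g\leq\overline g$. Lemma \ref{lem.lower}, applied to $g_j$, shows that $f>0$ in $\Omega_{\varphi}$.

\step{Step 2. No flux through the boundary.} We extend $f$ by zero. For small $r>0$ take a smooth cut-off $\eta_r$ with $\eta_r=0$ on $\{d\leq r\}$, $\eta_r=1$ on $\{d\geq3r\}$ and $|D^i\eta_r|\leq Cr^{-i}$ for $i=0,1,2$. Given $\psi\in C_c^{\infty}(\real^N\setminus\{0\})$, we test \eqref{SSeq} with $\psi\eta_r$ and put all the derivatives on the test function. The terms containing derivatives of $\eta_r$ are bounded by
$$
C|L_r|\sup_{L_r}\left(r^{-2}f^m+r^{-1}f\right)=|L_r|\,o(1/r), \qquad L_r={\rm supp}\,\psi\cap\{0<d<3r\}.
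$$
The function $\tau$ in \eqref{tau} is Lipschitz near ${\rm supp}\,\psi$, so $L_r\subset\{1<\tau<1+Cr\}$. The latter set meets each ray from the origin in an interval of length $O(r)$. Hence $|L_r|=O(r)$, and letting $r\to0$ we see that $f$ solves \eqref{SSeq} in $\real^N\setminus\{0\}$.

If $0\in O$, the proof is complete. Otherwise $f^m=o(|\xi|)$ as $\xi\to0$, and cutting off a ball of radius $r$ around the origin produces an error $o(r^{N-1})$. So $f$ solves \eqref{SSeq} in $\real^N$ in this case too.
\end{proof}

We next show that every shape occurs in a small size.

\begin{proposition}\label{prop.small}
There is $\Lambda_0=\Lambda_0(m,N,\sigma)>0$ such that $f_{\lambda\varphi}$ exists whenever $\|\varphi\|=1$ and $0<\lambda\leq\Lambda_0$.
\end{proposition}

\begin{proof}
The constants in this proof depend only on $m$, $N$ and $\sigma$.

\step{Step 1. A regularized distance.} Extend $\varphi$ to a function on $\real^N$ with Lipschitz constant at most $L=L(\beta)>0$. Let $\omega$ be a standard mollifier supported in the unit ball, and set
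$$
\Phi(\theta,s)=\int\varphi(\theta-sy)\omega(y)\,dy-2Ls, \qquad \theta\in\real^N, \ s>0.
$$
This function is smooth, and it satisfies $\Phi(\theta,0^+)=\varphi(\theta)$, $-3L\leq\Phi_s\leq-L$, $|\nabla_{\theta}\Phi|\leq L$ and $|D^2\Phi|\leq C/s$. For $\rho<\varphi(\theta)$, let $s(\theta,\rho)>0$ be the solution of $\Phi(\theta,s)=\rho$ and put $F(\theta,\rho)=6Ls(\theta,\rho)$. Then $F$ is smooth, and implicit differentiation gives
\begin{equation}\label{F}
0<F\leq6(\varphi(\theta)-\rho), \qquad F_{\rho}\leq-2, \qquad |\nabla F|+F|D^2F|\leq C.
\end{equation}

\step{Step 2. The barrier.} Let $\theta=\xi/|\xi|$ and $\rho=\lambda^{-1}(|\xi|/\xi_{max})^{1/\beta}$. Then
$$
\Omega_{\lambda\varphi}=\{0<\rho<\varphi(\theta)\}, \qquad k=\frac{\beta^2}{4}\lambda^2\rho^2|\xi|^2,
$$
and $k/\rho$ is a constant multiple of $|\xi|^{\gamma}$. In $O=\Omega_{\lambda\varphi}$ we define $\overline g=(k/\rho)F(\theta,\rho)$. Since $\beta\xi\cdot\nabla\rho=\rho$,
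$$
\beta\xi\cdot\nabla\overline g-\beta\gamma\overline g=kF_{\rho}\leq-2k.
$$
In $O$ we have $\rho\leq1$ and $F\leq6$, so \eqref{F} yields
$$
\mu\overline g|\Delta\overline g|+|\nabla\overline g|^2\leq\frac{Ck^2}{\rho^2|\xi|^2}\leq C_1\lambda^2k.
$$
Thus $Q\overline g+k\leq0$ if $\lambda\leq\Lambda_0:=C_1^{-1/2}$. Finally, $\overline g\leq6(k\varphi(\theta)/\rho-k)_+$, and this is a Lipschitz function of $\xi\in\real^N$ which vanishes outside $O$. As $m/\mu>1$, Proposition \ref{prop.barrier} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}, parts (c) and (d)]
We start with (d). In the ball $O=\{|\xi|<\xi_{max}\}$, the function $\overline g=\beta(\xi_{max}^2-|\xi|^2)/4$ satisfies
$$
Q\overline g+k=-\beta\left(\gamma+\frac{\mu N}{2}\right)\overline g+m|\xi|^{\sigma}-\frac{\beta^2}{4}|\xi|^2\leq0.
$$
By Proposition \ref{prop.barrier}, $f_1$ exists and satisfies the second inequality in \eqref{bound}. The first one follows from parts (a) and (b). A profile with constant shape is radial, by uniqueness and the invariance of \eqref{SSeq} under orthogonal maps. The existence of $f_\lambda$ for $\lambda<1$ is a particular case of (c).

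To prove (c), let $\|\varphi\|=1$ and let $I$ be the set of $\lambda>0$ for which $f_{\lambda\varphi}$ exists. We know that $(0,\Lambda_0]\subset I\subset(0,1]$. Let $\lambda\in I$, let $g$ be the pressure of $f_{\lambda\varphi}$ and let $0<s<1$. Where it is positive, the function $\overline g(\xi)=s^2g(\xi/s)$ satisfies
$$
Q\overline g(\xi)=s^2(Qg)(\xi/s)=-s^{2-\sigma}k(\xi)\leq-k(\xi).
$$
Moreover, $\overline g^{\,m/\mu}$ is a compactly supported $C^1$ function whose gradient vanishes at its zeros. Proposition \ref{prop.barrier} with $O=\{\overline g>0\}$ gives $s^{1/\beta}\lambda\in I$. So $I$ is an interval.

Let $\Lambda(\varphi)=\sup I$. As $\lambda\uparrow\Lambda(\varphi)$, the profiles $f_{\lambda\varphi}$ increase and stay below $f_1$. By compactness they converge uniformly to a profile, whose positivity set is the union of theirs. Hence $\Lambda(\varphi)\in I$.
\end{proof}

\section{Classification of the radial orbits}\label{sec.class}

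This section contains the proof of Theorem \ref{th.class}. For a positive radial solution $g(r)$ of $Qg+k=0$ we put
$$
X=\frac{g}{\beta r^2}, \qquad Y=\frac{g_r}{\beta r}, \qquad Z=\frac{m}{\beta^2}r^{\sigma-2}.
$$
Up to constant factors, these are the variables of \cite{IS22,IMS22}. We take $s=\log r$ as independent variable and obtain
\begin{equation}\label{syst}
X'=Y-2X, \qquad Y'=\frac{\gamma}{\mu}-NY-\frac{H}{\mu X}, \qquad Z'=2\varepsilon Z,
\end{equation}
where $H=Y^2+Y+Z$ and $\varepsilon=1/\beta=\gamma-2$. The interface of $f_{\lambda}$ lies at $Z=\lambda^2/4$. The only critical point with $X>0$ is
$$
P_2=(X_0,2X_0,0), \qquad X_0=\frac{\varepsilon}{b}, \qquad b:=2(\mu N+2).
$$
For $Z\leq1/4$, let $Y_+(Z)=(-1+\sqrt{1-4Z})/2$ be the larger root of $H$. The first part of the next lemma is the barrier property of the cylinder $\{H=0\}$ noticed in \cite[Lemma 3.2]{IS22}.

\begin{lemma}\label{lem.coop}
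Let $g$ be a positive solution on an interval $(0,r_1)$, with $g(0^+)=0$. Then $Y>Y_+(Z)$ as long as $Z<1/4$, and $H\geq0$ along the whole orbit. Moreover, if $X'\leq0$ and $Y'\leq0$ at some point, then $X'<0$ and $Y'<0$ at all later points.
\end{lemma}

\begin{proof}
Since $g(0^+)=0$, we have $Y>0>Y_+(Z)$ along a sequence $s\to-\infty$. At a first subsequent point where $Y=Y_+(Z)$ we would have $Y'=\gamma/\mu-NY>0$, which is impossible because $Y_+(Z)$ decreases in $s$. For $Z\geq1/4$ the inequality $H\geq0$ is automatic. Next, differentiating \eqref{syst} we get
$$
X''=Y'-2X', \qquad Y''=\frac{H}{\mu X^2}X'-\left(N+\frac{2Y+1}{\mu X}\right)Y'-\frac{2\varepsilon Z}{\mu X}.
$$
This is a linear system for $(X',Y')$ with non-negative off-diagonal coefficients and non-positive forcing. It therefore preserves the inequalities $X'\leq0$, $Y'\leq0$. The second equation then gives $Y'<0$ at later points, and the first one gives $X'<0$.
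\end{proof}

The three behaviors at the origin are known from \cite{IS22,IMS22}. We include a short direct proof that there are no others.

\begin{lemma}\label{lem.origin}
Let $f$ be a radial profile with $f(0)=0$. Then either its orbit tends to $P_2$ as $s\to-\infty$, in which case \eqref{beh.P2} holds, or \eqref{beh.P0} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.reg}(c), $X$ is bounded. The quotient $n=Y/X$ satisfies
\begin{equation}\label{n}
n'=\frac{\gamma-n}{\mu X}-\frac{Z}{\mu X^2}-Nn-\frac{n^2}{\mu}-n(n-2).
\end{equation}
If $n\geq\gamma$ at some point, then $n\geq\gamma$ and $n'\leq-n^2/\mu$ at all earlier points, and $n$ blows up at a finite value of $s$. This is impossible, so $-1/2<Y<\gamma X$.

At a zero of $X'$ we have $X''=Y'$. By Lemma \ref{lem.coop}, a zero of $X'$ at which $X''\leq0$ is the last one. So $X'$ has at most two zeros, and $X$ tends monotonically to a limit $X_{\infty}\geq0$ as $s\to-\infty$.

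Suppose that $X_{\infty}>0$. Then $X''$ is bounded near $-\infty$, so $X'\to0$ and $Y\to2X_{\infty}$. By \eqref{syst}, $Y'$ has a limit, which must be zero. Thus the orbit tends to $P_2$ and $g\sim r^2/b$, which is \eqref{beh.P2}.

Suppose now that $X_{\infty}=0$. Near $-\infty$, $X$ is increasing, and so $D:=\gamma-n\in(0,\varepsilon]$. Since $(\log X)'=\varepsilon-D<\varepsilon$, we have $X\geq ce^{\varepsilon s}$ there for some $c>0$, and $Z/X^2$ is bounded. Then \eqref{n} gives
$$
D'(s')\leq-\frac{D(s')}{\mu X(s)}+C \qquad {\rm for} \ s'\leq s.
$$
As $D$ is bounded, it follows that $D(s)\leq C\mu X(s)$. Hence $D\to0$, $X$ decays exponentially and $D$ is integrable at $-\infty$. Therefore $Xe^{-\varepsilon s}$ has a finite positive limit, and so does $g/r^{\gamma}$. This is \eqref{beh.P0}.
\end{proof}

We now study the orbit going out of $P_2$. We shall compare it with the lines
\begin{equation}\label{lines}
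\widehat X=X_0(1-z), \qquad \widehat Y=X_0(2-\sigma z), \qquad z=Z/Z_0,
\end{equation}
where $Z_0>0$ is a parameter. They satisfy the first equation in \eqref{syst}. For the second one, a direct calculation gives
\begin{equation}\label{resid}
\mu\widehat X(\widehat Y'+N\widehat Y)+\widehat Y^2+\widehat Y+Z-\gamma\widehat X=z\left(Z_0-AX_0^2+BX_0^2z\right),
\end{equation}
with
$$
B=\mu\sigma(N+\sigma-2)+\sigma^2, \qquad A=\mu\sigma(N+\sigma-2)+4\sigma+2b-4=B+2b-(\sigma-2)^2.
$$

\begin{lemma}\label{lem.P2}
There is a unique orbit going out of $P_2$ into $\{Z>0\}$. Along it $X'<0$ and $Y'<0$, and $X\to0$ as $Z$ tends to a finite value $Z_*=Z_*(\sigma)$. The limit $Y_*$ of $Y$ as $Z\to Z_*$ belongs to $[-\infty,0)$, and $Y_*=Y_+(Z_*)$ if $Z_*\leq1/4$.
\end{lemma}

\begin{proof}
The linearization at $P_2$ has the eigenvalue $2\varepsilon>0$. Its block in the variables $(X,Y)$ has negative trace and determinant $2N+4/\mu>0$. So the unstable manifold is a smooth curve, which is locally a graph over $Z$ and depends continuously on $\sigma$. By \eqref{resid}, the line \eqref{lines} with $Z_0=AX_0^2$ solves the system up to $O(Z^2)$, hence it is the tangent to this curve at $P_2$. Thus $X'<0$ and $Y'<0$ near $P_2$, and by Lemma \ref{lem.coop} along the whole orbit.

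Since $X<X_0$ and $H\geq0$, we have
$$
Y'\leq\frac{\gamma}{\mu}-NY-\frac{H}{\mu X_0}\leq C-\frac{Z}{\mu X_0}.
$$
If the orbit existed for all $s$, then $X'\leq Y\to-\infty$, contradicting $X>0$. So it ends at some $s_*<\infty$. The equation for $U=f^m$ is linear in $U_r$, so the solution can be continued while $U$ stays between two positive constants. Hence $X\to0$ as $s\to s_*$.

If $Y_*$ is finite, then $X\leq C(s_*-s)$. A positive limit of $H$ would then force $Y\to-\infty$ by \eqref{syst}. So $Y_*^2+Y_*+Z_*=0$, and in particular $Y_*<0$. If $Z_*\leq1/4$, Lemma \ref{lem.coop} shows that $Y_*$ is finite and that it is the larger root.
\end{proof}

We define $\lambda_*(\sigma)=2\sqrt{Z_*(\sigma)}$ for all $\sigma>2$.

\begin{proposition}\label{prop.monot}
The function $\lambda_*$ is continuous and non-decreasing on $(2,\infty)$. If $\sigma_1<\sigma_2$ and $\lambda_*(\sigma_1)\leq1$, then $\lambda_*(\sigma_1)<\lambda_*(\sigma_2)$. Moreover,
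\begin{equation}\label{lambda}
\frac{(\sigma-2)^2}{b^2}\left(2b-(\sigma-2)^2\right)\leq\lambda_*(\sigma)^2\leq\frac{(\sigma-2)^2}{b^2}A.
\end{equation}
\end{proposition}

\begin{proof}
We regard the orbit as a graph over $Z$, so that the derivative with respect to $s$ is $2\varepsilon Z\,d/dZ$.

\step{Step 1. Continuity.} By continuous dependence, $Z_*$ is lower semicontinuous in $\sigma$. Fix $\sigma$ and take $\overline Z<Z_*(\sigma)$ with $Y(\overline Z)<0$. For all nearby exponents we have $X'\leq Y(\overline Z)<0$ when $Z\geq\overline Z$, whence
$$
\log\frac{Z_*}{\overline Z}\leq\frac{2\varepsilon X(\overline Z)}{|Y(\overline Z)|}.
$$
The right hand side is continuous with respect to the exponent, and at the fixed $\sigma$ it tends to zero as $\overline Z\to Z_*(\sigma)$. This gives upper semicontinuity.

\step{Step 2. Monotonicity.} Let $\sigma_1<\sigma_2$, and label the two orbits and their parameters by 1 and 2. For small $Z$ we have $X_1<X_2$ and $Y_1<Y_2$, since $\varepsilon/b$ increases with $\sigma$. Suppose that one of these inequalities becomes an equality at a first value of $Z$ at which both orbits are defined. If $X_1=X_2$ there, then $X_1'\leq X_2'<0$ by \eqref{syst}. If $Y_1=Y_2$, then $Y_1'<Y_2'<0$, because $H\geq0$ and $\gamma_1<\gamma_2$. We divide by $2\varepsilon_iZ$ and use $\varepsilon_1<\varepsilon_2$. In either case, the vanishing difference $X_2-X_1$ or $Y_2-Y_1$ has a positive derivative with respect to $Z$ at its first zero, which is impossible. So $X_1<X_2$ as long as both are defined, and $Z_*(\sigma_1)\leq Z_*(\sigma_2)$.

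Suppose that these two numbers have a common value $Z_*\leq1/4$. By Lemma \ref{lem.P2}, $dX_i/dZ\to Y_+(Z_*)/(2\varepsilon_iZ_*)<0$ as $Z\to Z_*$. Hence $X_2/X_1\to\varepsilon_1/\varepsilon_2<1$, contradicting $X_1<X_2$.

\step{Step 3. The bounds.} Let $Z_0>AX_0^2$. By the tangency found in the proof of Lemma \ref{lem.P2}, we have $X<\widehat X$ and $Y<\widehat Y$ for small $Z$. Suppose that there is a first contact at some $Z<\min\{Z_0,Z_*\}$. If $Y=\widehat Y$ there, the positivity of \eqref{resid} and $H\geq0$ give
$$
\widehat Y'>\frac{\gamma}{\mu}-NY-\frac{H}{\mu\widehat X}\geq Y'.
$$
If $X=\widehat X$ and $Y<\widehat Y$, then $\widehat X'>X'$. Both are impossible at a first contact. So $X<\widehat X$, which forces $Z_*\leq Z_0$. Hence $Z_*\leq AX_0^2$.

If $A>B$, we take instead $Z_0=(A-B)X_0^2$. Then \eqref{resid} is negative for $0<z<1$, and the same argument with reversed inequalities gives $Z_*\geq(A-B)X_0^2$. This bound is trivial if $A\leq B$. Since $4X_0^2=(\sigma-2)^2/b^2$, we obtain \eqref{lambda}.
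\end{proof}

\begin{proof}[Proof of Theorem \ref{th.class}]
By \eqref{lambda}, $\lambda_*(\sigma)\to0$ as $\sigma\to2$, and $\lambda_*(2+\sqrt b)\geq1$. For $\sigma=3$ we have
$$
A=16+7\mu N+3\mu<16+16\mu N+4\mu^2N^2=b^2,
$$
so $\lambda_*(3)<1$. By Proposition \ref{prop.monot} there is a unique $\sigma_*$ with $\lambda_*(\sigma_*)=1$, and it lies in $(3,2+\sqrt b\,]$. Moreover, $\lambda_*$ is an increasing homeomorphism from $(2,\sigma_*]$ onto $(0,1]$, and $\lambda_*>1$ on $(\sigma_*,\infty)$.

Fix $\sigma>2$ and let $g_*$ be the function given by the orbit in Lemma \ref{lem.P2}. It is of class $C^1$ in the open ball of radius $\lambda_*^{\beta}\xi_{max}$ and vanishes only at its center and on its boundary. Since $g_*\nabla g_*$ is continuous, $Qg_*+k=0$ holds in the sense of distributions in the whole ball. Let $g_{\lambda}$ be the pressure of $f_{\lambda}$. Proposition \ref{prop.comp}, with $O=\{g_\lambda>0\}$ and $O=\{g_*>0\}$ respectively, gives
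$$
g_{\lambda}\leq g_* \quad {\rm if} \ \lambda\leq\lambda_*, \qquad g_{\lambda}\geq g_* \quad {\rm if} \ \lambda\geq\lambda_*.
$$
If $\lambda=\lambda_*$, then $g_{\lambda}=g_*$ and \eqref{beh.P2} holds. If $\lambda\neq\lambda_*$, the orbit of $f_{\lambda}$ is not the one going out of $P_2$, so by Lemma \ref{lem.origin} either \eqref{beh.Q1} or \eqref{beh.P0} holds. Now $g_*\sim r^2/b$ and $\gamma>2$. The inequalities above thus exclude \eqref{beh.Q1} if $\lambda<\lambda_*$ and \eqref{beh.P0} if $\lambda>\lambda_*$.

Finally, let $\sigma>\sigma_*$. Then $f_1$ satisfies \eqref{beh.P0}, so every profile satisfies $f\leq f_1\leq C|\xi|^{\alpha/\beta}$, where $\alpha/\beta=(\sigma+2)/(m-p)$. Inserting this in \eqref{SSform} ends the proof.
\end{proof}

\section{The minimal speed condition}\label{sec.speed}

To prove Theorem \ref{th.speed} we need to know that the pressure grows at most linearly away from its zeros.

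\begin{lemma}\label{lem.linear}
For every profile there is $C>0$ such that $g(\xi)\leq C\,{\rm dist}(\xi,\{g=0\})$.
\end{lemma}

\begin{proof}
Let $g(\zeta)=0$ and $S(r)=\sup_{B_r(\zeta)}U$. Let $V\geq0$ be the harmonic function in $B_{2r}(\zeta)$ with the same boundary values as $U$. Since $f$ is bounded and compactly supported, \eqref{SSeq} and the maximum estimate for the Dirichlet problem \cite[Theorem 8.16]{GT} give
$$
|U-V|\leq C\left(rS(2r)^{1/m}+r^2S(2r)^{p/m}\right) \qquad {\rm in} \ B_{2r}(\zeta).
$$
As $U(\zeta)=0$, the same bound holds for $V(\zeta)$. By Harnack's inequality it holds, with a larger $C$, for $S(r)$. So $\widetilde S(r)=r^{-m/\mu}S(r)$ satisfies
$$
\widetilde S(r)\leq C\left(\widetilde S(2r)^{1/m}+\widetilde S(2r)^{p/m}\right).
$$
Both exponents are smaller than one, and $\widetilde S(r)\leq\max U$ for $r\geq1$. By induction on dyadic scales, $\widetilde S$ is bounded independently of $r$ and $\zeta$.
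\end{proof}

\begin{proposition}\label{prop.corner}
Let $N\geq2$, let $\vartheta=\arcsin\theta_N$ be the latitude on $\sph$, and let
$$
\varphi(\theta)=\sin\left(\min\left\{\frac{\pi}{2},\frac{\pi}{4}+\frac{|\vartheta|}{\beta}\right\}\right).
$$
Then $\|\varphi\|=1$, but there is no profile with shape $\varphi$.
\end{proposition}

\begin{proof}
We have $\varphi^2+\beta^2|\nabla\varphi|^2=1$ a.e. Assume that there is a profile with shape $\varphi$, and let $g$ be its pressure.

\step{Step 1. Rescaling at a corner.} Let $\zeta=\xi_{max}\varphi(e_1)^{\beta}e_1$ and $\kappa=k(\zeta)$. Near $\zeta$ the function \eqref{tau} equals $\max\{\tau_+,\tau_-\}$, where
$$
\tau_{\pm}=(\xi_{max}/|\xi|)^{1/\beta}\sin(\pi/4\pm\vartheta/\beta), \qquad \tau_{\pm}(\zeta)=1.
$$
The linear functions $\ell_{\pm}(y)=2\kappa\nabla\tau_{\pm}(\zeta)\cdot y$ are linearly independent and satisfy
\begin{equation}\label{ell}
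|\nabla\ell_{\pm}|^2=\kappa, \qquad \beta\zeta\cdot\nabla\ell_{\pm}=-2\kappa.
\end{equation}
Let $G_j(y)=jg(\zeta+y/j)$ and $\mathcal K=\{\ell_+>0\}\cup\{\ell_->0\}$. By Lemma \ref{lem.linear} the $G_j$ are locally uniformly bounded. By Lemma \ref{lem.lower}, on each compact subset of $\mathcal K$ they are bounded below by a positive constant for large $j$. At each point outside $\overline{\mathcal K}$ they vanish for large $j$. The functions $(\mu G_j/m)^{m/\mu}$ solve equations of the form \eqref{general} with locally uniformly bounded data. Hence a subsequence of $G_j$ converges in $\mathcal K$ to a positive classical solution $G$ of
$$
\mathcal E[G]:=\mu G\Delta G+|\nabla G|^2+\beta\zeta\cdot\nabla G+\kappa=0,
$$
and Lemma \ref{lem.linear} gives $G\leq C\,{\rm dist}(\cdot,\real^N\setminus\mathcal K)$.

\step{Step 2. Only the critical slope can be extremal.} Let $\ell$ be one of $\ell_{\pm}$, and let $d=\ell/\sqrt{\kappa}$ be the signed distance to $\{\ell=0\}$. Let $y_n\in\{\ell>0\}$, and let $D_n$ be the closed ball with center $y_n$ and radius $d(y_n)/2$. We claim that if
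$$
\frac{G(y_n)}{\ell(y_n)}\to a<\infty \qquad {\rm and} \qquad \liminf_{n\to\infty}\,\min_{D_n}\frac{G}{\ell}\geq a,
$$
then $a=1$. To see this, consider for $0\leq\nu\leq\nu_0\leq1$ the functions
$$
\Psi_{\nu}(y)=\left(a-\frac{\nu_0}{2}\right)\ell(y)+\nu\,\ell(y_n)\left(1-\frac{4|y-y_n|^2}{d(y_n)^2}\right).
$$
By \eqref{ell}, $\mathcal E[\Psi_{\nu}]=\kappa(a-1)^2+O(\nu_0)$ in $D_n$, uniformly in $n$. If $a\neq1$, we fix $\nu_0>0$ so small that this is positive. For large $n$ we have $G>\Psi_0$ in $D_n$, and $\Psi_{\nu}=\Psi_0$ on $\partial D_n$. As $\nu$ increases, a first contact between $\Psi_{\nu}$ and $G$ would be interior, and there $\mathcal E[G]\geq\mathcal E[\Psi_{\nu}]>0$. So $G>\Psi_{\nu_0}$ in $D_n$. This gives $G(y_n)/\ell(y_n)>a+\nu_0/2$, a contradiction which proves the claim.

We apply the claim twice. With $a=\inf_{\{\ell>0\}}G/\ell$, it gives $G\geq\ell_+$ and $G\geq\ell_-$ in $\mathcal K$. Next, fix $y_0$ with $\ell_+(y_0)=0>\ell_-(y_0)$. By Step 1, $G/\ell_+$ is bounded near $y_0$, and the claim gives
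\begin{equation}\label{slope}
\liminf_{y\to y_0,\ \ell_+(y)>0}\frac{G(y)}{\ell_+(y)}=1.
\end{equation}

\step{Step 3. A boundary point argument.} From now on $d=\ell_+/\sqrt{\kappa}$. In $\{d>0\}$, the function $w=G-\ell_+\geq0$ solves
\begin{equation}\label{w}
\mu G\Delta w+(\mathbf e+\nabla w)\cdot\nabla w=0, \qquad \mathbf e:=\beta\zeta+2\nabla\ell_+,
\end{equation}
and $\mathbf e\cdot\nabla d=0$ by \eqref{ell}. Since $w>0$ where $\ell_->\ell_+>0$, the strong maximum principle gives $w>0$ in $\{d>0\}$.

Let $y'$ be the component of $y-y_0$ orthogonal to $\nabla d$. In the cylinder $\{0<d<1/M,\ |y'|^2<2\}$ consider $\psi=d(1-|y'|^2+Md)$. We have $\Delta\psi=2M-2(N-1)d$ and $\mathbf e\cdot\nabla\psi=-2d\,\mathbf e\cdot y'$. Since $G\geq\sqrt{\kappa}\,d$, we can fix $M$ so large that
$$
\mu G\Delta\psi+\mathbf e\cdot\nabla\psi>0
$$
in the cylinder. On its bottom and on its lateral boundary $\psi\leq0$, and on its top $\nu\psi\leq w$ for some $\nu>0$. If $\nu\psi-w$ were positive somewhere, it would have an interior maximum. There $\nabla w=\nu\nabla\psi$ and $\Delta w\geq\nu\Delta\psi$, so the left hand side of \eqref{w} would be positive. Hence $w\geq\nu\psi$, and the lower limit in \eqref{slope} is at least $1+\nu/\sqrt{\kappa}$. This contradiction ends the proof.
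\end{proof}

\begin{proof}[Proof of Theorem \ref{th.speed}]
The case $N\geq2$ is settled by Proposition \ref{prop.corner}. Let $N=1$.

If $\sigma\geq\sigma_*$, Theorem \ref{th.class} shows that all the even profiles $f_{\lambda}$ vanish at the origin, and then so does their flux $(f^m)'+\beta\xi f$. Given a shape with $\|\varphi\|\leq1$, we take $f_{\varphi(-1)}$ for $\xi<0$ and $f_{\varphi(1)}$ for $\xi>0$, with the convention $f_0=0$. The flux of the resulting function is continuous, so it is a profile with shape $\varphi$.

If $\sigma<\sigma_*$, take $\varphi(-1)=0$ and $\varphi(1)=1$. A profile with shape $\lambda\varphi$ vanishes at the origin together with its flux. The even extension of its right half is then a profile vanishing at the origin, and by uniqueness it is $f_{\lambda}$. Theorem \ref{th.class} gives $\lambda\leq\lambda_*(\sigma)$. Conversely, the gluing above produces $f_{\lambda\varphi}$ for these values of $\lambda$. Hence $\Lambda(\varphi)=\lambda_*(\sigma)<1$.
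\end{proof}

\end{document}
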